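# Density of states of graphene with Gaussian ripples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy density of states (DOS) of Dirac electrons in the gauge field of a Gaussian random height profile. This field is quadratic in the height and has exponential tails. We prove that the integrated DOS is $E^{2/z+o(1)}$ and obtain $z$ exactly. It depends on the variance $\sigma$ of the gauge field and on two operator norms associated with a single tall ripple. The known exponent, a function of $\sigma$ alone, holds in part of the parameter range and fails in two new regimes. For independent bumps the DOS can diverge at arbitrarily small $\sigma$. For roughness exponents $1/2<\zeta<1$ we prove a logarithmic law.

## I. Introduction.

Graphene sheets are corrugated, and the accompanying strain acts on the Dirac electrons as a gauge field. A strong ripple binds states near zero energy [2,3]. A random pattern of ripples can therefore turn the vanishing DOS of the flat sheet into a diverging one.

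For a Gaussian gauge field with short-range correlations of strength $\sigma$, field-theoretic and scaling arguments give $\rho(E)\sim E^{2/z_G-1}$, with

$$z_G=\begin{cases}1+\sigma,&\sigma\le2,\\ \sqrt{8\sigma}-1,&\sigma\ge2.\end{cases}\tag{1}$$

The first branch is due to Ludwig et al. [4]. The second, frozen, branch was found in Refs. [5,6] and rederived in Ref. [7]. Guinea, Horovitz and Le Doussal [1] computed $\sigma$ for ripples, inserted it in Eq. (1), and concluded that the DOS diverges for $\sigma>1$. To our knowledge this is still the accepted answer.

That step treats the gauge field as Gaussian. However, a ripple of height $h$ has weight $e^{-ch^2}$ and a field proportional to $h^2$. Such a field binds a state at an energy $e^{-c'h^2}$ [8,9]. Rare tall ripples thus give a power law of their own, which competes with Eq. (1).

Here we solve the ripple problem without the Gaussian approximation for the field. Section II defines the model, and Section III gives the statistics of the field. The exponent is stated and proved in Section IV, and applied in Section V. Section VI treats the long-range regime left open in Ref. [1]. Section VII summarizes the results.

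## II. The model.

We use the continuum model of Ref. [1], with relaxed in-plane displacements and $\hbar v_F=1$. One valley is described by $H=\boldsymbol\tau\cdot(-i\nabla-\mathbf A)$, with Pauli matrices $\boldsymbol\tau$. The other valley has the same spectrum. The field $B=\nabla\times\mathbf A$ is

$$\hat B(q)=i\gamma|q|\sin3\theta_q\;\widehat{(t_q\cdot\nabla h)^2}(q),\qquad\gamma=\frac\beta a\,\frac{\lambda+\mu}{\lambda+2\mu}.\tag{2}$$

Here $\theta_q$ is the polar angle of $q$, $t_q$ is a unit vector normal to $q$, $\beta$ is the electron-lattice coupling, $a$ is the bond length, and $\lambda,\mu$ are the elastic constants.

Write $B=\nabla^2\phi$ and identify the plane with $\mathbb C$. The off-diagonal blocks of $H$ are $-2ie^{-\phi}\bar\partial e^{\phi}$ and its adjoint. Up to complex conjugation, the two blocks of $H^2$ have the Rayleigh quotients

$$4\int e^{\pm2\phi}|\bar\partial u|^2\Big/\int e^{\pm2\phi}|u|^2 .\tag{3}$$

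Let $n_\pm$ count their Dirichlet eigenvalues in $[0,E^2]$ on a square of integer side $L$. The integrated DOS is

$$N(E)=\lim_{L\to\infty}L^{-2}\langle n_++n_-\rangle=\sup_LL^{-2}\langle n_++n_-\rangle ,\tag{4}$$

where the second equality is Dirichlet bracketing.

We consider two centered Gaussian ensembles.

**(S) Stationary ripples.** The slope $\nabla h$ is stationary. The height spectrum $S(k)$ satisfies $\int(k^2+k^4)S\,d^2k<\infty$ and $0<\int k^4S^2d^2k<\infty$. This allows $S\sim k^{-2-2\zeta}$ at small $k$ for every $\zeta<1/2$. Ref. [1] quotes $\zeta<1/4$ for Gaussian heights; the larger range agrees with Ref. [10].

**(B) Independent bumps.** Here $h=\sum_{j\in\mathbb Z^2}\xi_j\,g_0(|x-j|)$, with independent standard normal $\xi_j$. The nonzero profile has a Lipschitz gradient and is supported in $r\le l\le1/2$.

Below, $c$ and $C$ denote positive constants that may change from line to line.

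## III. Effective gauge field.

### A. The potential as a quadratic form.

The inverse Fourier transform of $e^{im\theta_q}/|q|$ is $i^{|m|}e^{im\vartheta}/2\pi r$. Applying this to the three harmonics in Eq. (2), the potential of a profile $g$ is

$$\Phi_x[g]=\frac\gamma{2\pi}\int_0^{2\pi}d\vartheta\,\sin3\vartheta\int_0^\infty dr\,\big[\partial_rg(x+re^{i\vartheta})\big]^2.\tag{5}$$

For radial $g$, the transform in Eq. (2) is $(2\pi/q)\int g'(s)^2J_1(qs)\,ds$. Using $\int_0^\infty J_1(qs)J_3(qr)\,dq/q=(s/2r)(1-s^2/r^2)_+$, we obtain

$$\Phi_{re^{i\vartheta}}[g]=-\frac{\gamma\sin3\vartheta}{2r}\int_0^rs\,g'(s)^2\Big(1-\frac{s^2}{r^2}\Big)ds.\tag{6}$$

Let $\|g\|$ be the norm for which a profile has Gaussian weight $e^{-\|g\|^2/2}$. In (S), $\|g\|^2=(2\pi)^{-2}\int|\hat g|^2/S$. In (B), it is the sum of the squared bump amplitudes. Let $\xi$ be the standard Gaussian vector of this Hilbert space, with components $\xi(v)$. Define self-adjoint operators $Q_x$ by $\Phi_x[g]=\frac12(g,Q_xg)$, and put

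$$\Lambda_1=\sup_x\|Q_x\|,\qquad\Lambda_2=\sup_{x,y}\|Q_x-Q_y\|.\tag{7}$$

These are the largest peak of $\Phi$ and the largest peak-to-valley difference that a profile can produce per unit of action $\|g\|^2/2$.

For a Hilbert–Schmidt operator $K$ with eigenvalues $\omega_n$, set $X(K)=\frac12\sum_n\omega_n(\xi_n^2-1)$, in its eigenbasis. Then

$$\phi(x)-\phi(y)=X(Q_x-Q_y).$$

In (B) there is also a bounded periodic term, due to $\langle B\rangle$. It changes the quotients (3) by a bounded factor, so we drop it.

The proof uses three properties.

- **(a)** $Q_x$ is compact. Translation by $e\in\mathbb Z^2$ is an orthogonal map that conjugates $Q_x$ to $Q_{x+e}$ and tends weakly to zero as $|e|\to\infty$. Inversion conjugates $Q_x$ to $-Q_{-x}$.
- **(b)** $Q_x-Q_0$ is a $C^2$ function of $x$ in the Hilbert–Schmidt norm $\|\cdot\|_2$.
- **(c)** $D(x,y):=\frac12\|Q_x-Q_y\|_2^2=(\sigma+o(1))\ln|x-y|$ as $|x-y|\to\infty$.

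Since $D$ is the variance of $\phi(x)-\phi(y)$, this $\sigma$ is the parameter of Ref. [1]. The symmetry statements in (a) follow from Eq. (5) and the Riemann–Lebesgue lemma. We check the rest.

In (S), put $q=k-k'$ and $\eta=|k|\sqrt S$. The kernel of $Q_x$ is

$$-2i\gamma\,e^{iq\cdot x}\,|q|^{-1}\sin3\theta_q\,(t_q\cdot k)^2\sqrt{S(k)S(k')},$$

and its modulus is at most $2\gamma\eta(k)\eta(k')/|q|$. The Hardy–Littlewood–Sobolev inequality [11] bounds $\iint f(k)f(k')/|k-k'|$ by $C\|f\|_{L^{4/3}}^2$. With Hölder's inequality it gives $\|Q_x\|\le C\gamma\|\eta\|_{L^4}^2$. Approximating $\eta$ in $L^4$ by bounded functions of compact support, and then removing a small disc around $q=0$, exhibits $Q_x$ as a norm limit of Hilbert–Schmidt operators. Moreover,

$$\begin{aligned}D(x,y)&=\int\frac{d^2q}{(2\pi)^2}\,\frac{|e^{iq\cdot x}-e^{iq\cdot y}|^2}{q^2}\,P(q),\\ P(q)&=2\gamma^2\sin^23\theta_q\int\frac{d^2k}{(2\pi)^2}(t_q\cdot k)^4S(k)S(k-q).\end{aligned}\tag{8}$$

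Our assumptions give $\int(1+q^2)P<\infty$, which proves (b). Since $k^2S\in L^2$, $P$ converges as $q\to0$, uniformly in the angle, to a function of $\theta_q$. The oscillating part of Eq. (8) from $|q|>1/|x-y|$ is $o(\ln|x-y|)$. So (c) holds, with $\pi\sigma$ equal to the angular average of that limit.

In (B), $Q_x$ is diagonal, with entries $2\Phi_{x-j}[g_0]$. By Eq. (6) these are $C^2$ in $x$ and decay as $1/r$, with derivatives that decay as $1/r^2$ or faster. This gives (a) and (b). Summing the squares of the $1/r$ tails around $x$ and $y$ gives (c). The two variances are

$$\sigma_{\rm S}=\frac{3\gamma^2}{8\pi}\int\frac{d^2k}{(2\pi)^2}k^4S^2,\qquad\sigma_{\rm B}=\pi\gamma^2\Big(\int_0^ls\,g_0'^2\,ds\Big)^2.\tag{9}$$

### B. Three estimates.

*Distant points decouple.* Properties (a) and (b) imply $\|Q_xQ_y\|\to0$, uniformly as $|x-y|\to\infty$. Expanding the $n$th power of $Q_x\pm Q_y$, and letting $n$ grow afterwards, gives

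$$\|Q_x\pm Q_y\|\le\Lambda_1+o(1).\tag{10}$$

Squaring the average of $Q_x$ over a large disc shows that its norm tends to zero. Testing $Q_x-Q_y$ on an extreme eigenvector of $Q_x$ gives $\Lambda_1\le\Lambda_2\le2\Lambda_1$.

*Generating function.* Let $\nu$ be a signed measure of zero mass and bounded total variation, supported in a region of size $O(L)$. Put $K=\int Q_x\,d\nu$. If $\|K\|$ stays bounded away from 1 from below, then

$$\ln\big\langle e^{X(K)+\xi(f)}\big\rangle=-\frac\sigma4\iint\ln(1+|x-y|)\,d\nu\,d\nu+\tfrac12\big(f,(1-K)^{-1}f\big)+o(\ln L).\tag{11}$$

Indeed, the Gaussian integral gives the second term plus

$$-\tfrac12\sum_n[\ln(1-\omega_n)+\omega_n]=\tfrac14\|K\|_2^2+O\Big(\sum_n|\omega_n|^3\Big).$$

Here $\|K\|_2^2=-\iint D\,d\nu\,d\nu=O(\ln L)$, and (c) gives the first term. For each $\delta>0$, $Q_x$ is the sum of an operator of uniformly bounded trace norm and one of norm at most $\delta$. Hence $K$ has a bounded number of eigenvalues of modulus above $C\delta$. It follows that $\sum|\omega_n|^3=o(\ln L)$.

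*Regularity.* Hypercontractivity [12] gives $\langle|X(K)|^n\rangle^{1/n}\le n\|K\|_2$ for $n\ge2$. Let $\Gamma$ be the maximum of $|\nabla\phi|$ on a unit square. Property (b) and the Sobolev embedding $W^{1,4}\subset L^\infty$ give $\langle\Gamma^n\rangle^{1/n}\le Cn$. Together with Eq. (11) at small $\|K\|$ and a union bound, this yields, for $R\ge2$,

$$\mathrm{Prob}(\Gamma>s)\le Ce^{-cs},\qquad\mathrm{Prob}\big(\mathrm{osc}_{|x|\le R}\,\phi>s\big)\le R^Ce^{-cs}.\tag{12}$$

For $p'>p>0$ and small enough $\delta$, Hölder's inequality then gives

$$\Big\langle\sup_{|x'-x|,\,|y'-y|\le\delta}e^{p[\phi(x')-\phi(y')]}\Big\rangle\le C\big\langle e^{p'[\phi(x)-\phi(y)]}\big\rangle^{p/p'}.\tag{13}$$

## IV. Electronic density of states.

Our main result is that, in both ensembles,

$$\boxed{\ \lim_{E\to0}\frac{\ln N(E)}{\ln E}=\frac2z,\qquad z=\max\{2\Lambda_2,\ z_c\},\ }\tag{14}$$

where

$$z_c=\frac4{p_0}+\frac{\sigma p_0}2-1,\qquad p_0=\min\Big\{2,\ \sqrt{8/\sigma},\ \frac1{\Lambda_1}\Big\}.\tag{15}$$

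The choices $p_0=2$ and $p_0=\sqrt{8/\sigma}$ give the two branches of Eq. (1). There are two further regimes:

- In the *single-ripple* regime, $z=2\Lambda_2$. One tall ripple binds the state.
- In the *condensed* regime, $z=4\Lambda_1+\sigma/2\Lambda_1-1$. Tall ripples sit on extrema of the collective potential.

Since $4/p+\sigma p/2$ decreases for $p<\sqrt{8/\sigma}$, we always have $z\ge z_G$. We say that the DOS diverges when $z>2$, so that $N(E)/E\to\infty$.

The proof makes precise the picture of Ref. [6], in which low-lying states are attached to extrema of $\phi$.

### A. Upper bound.

Take a square of side $L=2^J$. If $u$ vanishes on its boundary, Cauchy's formula gives $e^\phi u=T(e^\phi\bar\partial u)$, where

$$T(x,y)=\frac{e^{\phi(x)-\phi(y)}}{\pi(x-y)}.$$

Let $\mathcal N(t;T)$ count the singular values larger than $t$. By Eq. (3), $n_+\le\mathcal N(1/E;T)$. The argument for $n_-$ is the same.

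We split $T$ as in the fast multipole method [13]. Assign a pair $(x,y)$ to the largest scale $r=2^j$ at which the dyadic squares $b\ni x$ and $b'\ni y$ do not touch. This writes $T$ as a norm-convergent sum over $j$ of blocks $T_{bb'}$. At scale $r$ there are at most $C(L/r)^2$ blocks. They form at most 40 orthogonal direct sums, one for each displacement between $b$ and $b'$.

Let $y_0$ be the center of $b'$. The series $(x-y)^{-1}=\sum_n(y-y_0)^n(x-y_0)^{-n-1}$ has ratio below $1/2$, and each term has rank one. Hence the $(n+1)$th singular value of $T_{bb'}$ is at most $2^{-n}W$, where

$$W^2=r^{-2}\int_b\int_{b'}e^{2[\phi(x)-\phi(y)]}.$$

Now use Ky Fan's inequality, $\mathcal N(t+t';T+T')\le\mathcal N(t;T)+\mathcal N(t';T')$, with the threshold $c/[E(1+j^2)]$ at scale $2^j$. This gives

$$N(E)\le C\sum_{r=2^j}r^{-2}\sup_{b,b'}\big\langle\ln_+[CE(1+j^2)W]\big\rangle.\tag{16}$$

Fix $0<q<2/z$. We show that the sum is $O(E^q)$.

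*Small scales.* For $r\le r_1$ we have $W\le Cre^{Cr\Gamma}$. By Eq. (12), the average in Eq. (16) is at most $C(CE)^{c/r}$. If $r_1$ is a small enough constant, these scales contribute $O(E^2)$.

For the remaining scales we use $\ln_+y\le y^q/q$.

*Bounded scales.* Since $q\Lambda_2<1$, the average $\langle e^{q'[\phi(x)-\phi(y)]}\rangle$ is finite for some $q'>q$. Equation (13) gives $\langle W^q\rangle\le C$ on any bounded range of $r$.

*Large scales.* Since $z_c\ge2/p_0$, we have $q<p_0$. Choose $p\in(q,p_0)$ such that $q(4/p+\sigma p/2-1)<2$. Cut $b$ and $b'$ into cells of a fixed small size. As $p\le2$, $(rW)^p$ is at most the sum of $\sup e^{p[\phi(x)-\phi(y)]}$ over the $O(r^4)$ pairs of cells.

As $p\Lambda_1<1$, Eqs. (10), (11) and (13) give $\langle W^p\rangle\le r^{4+\sigma p^2/2-p+\epsilon}$, for any $\epsilon>0$ and large $r$. Jensen's inequality then gives $\langle W^q\rangle\le r^{2-c}$, so the sum converges.

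Thus $N(E)\le C_qE^q$ for every $q<2/z$.

### B. Trial states.

Take disjoint closed discs $b_0,\dots,b_M$ inside the unit disc, and dilate them by $L\ge1$. In this subsection constants may depend on the undilated discs. Put

$$Z_0=\int_{b_0}e^{2\phi},\qquad Z_j=\int_{b_j}e^{-2\phi}\ \ (j\ge1),\qquad W^2=L^{-2}Z_0\min_{j\ge1}Z_j .$$

Define

$$u=\chi\prod_{j=1}^Mu_j,\qquad u_j(x)=\frac1{Z_j}\int_{b_j}\frac{e^{-2\phi(y)}}{x-y}\,d^2y,$$

where $\chi$ is a smooth cutoff falling from 1 to 0 between the radii $R\ge2L$ and $2R$. The factors have these properties:

- $\bar\partial u_j=\pi e^{-2\phi}/Z_j$ on $b_j$, and it vanishes elsewhere.
- On every other disc, $c/L\le|u_j|\le C/L$. The lower bound holds because a line separates that disc from $b_j$.
- Beyond radius $R$, $|u_j|\le C/R$.

The quotient (3) of $u$ is therefore at most

$$C\big[W^{-2}+(L/R)^{2M}e^{2O}\big],\qquad O=\mathrm{osc}_{|x|\le2R}\,\phi .$$

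Fix $\epsilon\in(0,1/2)$ and $A>0$. Let $W_*$ be a large number with $L\le W_*^2$, and take $R=2LW_*^\epsilon$. By Eq. (12), there is a $C_1$, depending on $A$ but not on $M$, such that $O\le C_1\ln W_*$ except with probability $W_*^{-A}$. Choose $M\ge(C_1+1)/\epsilon$. Then Eq. (4) gives

$$N(C/W_*)\ge c\,L^{-2}W_*^{-2\epsilon}\big[\mathrm{Prob}(W\ge W_*)-W_*^{-A}\big].\tag{17}$$

### C. A single tall ripple.

Choose a unit vector $v$ and two small disjoint discs $b_0,b_*$ such that $(v,(Q_x-Q_y)v)>\Lambda_2-\epsilon$ for $x\in b_0$ and $y\in b_*$. Place $b_1,\dots,b_M$ inside $b_*$, and keep $L$ fixed.

The shift $\xi\to\xi+tv$ adds to $\phi(x)-\phi(y)$ the term

$$\tfrac12t^2(v,(Q_x-Q_y)v)+t\,\xi((Q_x-Q_y)v).$$

The last field is continuous, by the argument leading to Eq. (12). So under the shifted law, $W\ge W_*:=e^{(\Lambda_2-2\epsilon)t^2/2}$ with probability tending to one as $t\to\infty$.

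The shifted law has density $e^{t\xi(v)-t^2/2}$. Restricting to $\xi(v)\le t+2$ gives $\mathrm{Prob}(W\ge W_*)\ge\frac12e^{-t^2/2-2t}$. Equation (17), with $A$ large, gives $N(E)\ge E^{1/\Lambda_2+O(\epsilon)}$.

### D. Many ripples.

Let $L\to\infty$ and $\ell=\ln L$. Let $\bar\phi$ be the average of $\phi$ over $|x|\le L$, and put $\varphi_x=\phi(x)-\bar\phi$. We show that on each dilated disc $b$, with probability tending to one,

$$\int_be^{\pm2\varphi_x}d^2x\ge L^{z_c+1-\epsilon}.\tag{18}$$

Then Eq. (17), with $W_*=L^{z_c-\epsilon}$, gives $N(E)\ge E^{2/z_c+O(\epsilon)}$, which completes the proof of Eq. (14).

By (a), it suffices to treat the plus sign, and there are a point $x_*$ and a unit vector $v$ with $Q_{x_*}v=\Lambda_1v$. Let $\mathcal X$ be the set of points of $x_*+\lceil\ell\rceil\mathbb Z^2$ in the inner half of $b$. It has $L^{2-o(1)}$ elements. Let $v_x$ be the corresponding translates of $v$. For $0<p<1/\Lambda_1$ and real $s$, define

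$$w_x=e^{p\varphi_x+s\sqrt\ell\,\xi(v_x)},\qquad Y=\sum_{x\in\mathcal X}w_x .$$

The term in $s$ favors a tall ripple at $x$. Equation (11) gives $\langle w_x\rangle=L^{\psi+o(1)}$, where

$$\psi=\frac{\sigma p^2}4+\frac{s^2}{2(1-p\Lambda_1)} .$$

With $\kappa=s^2/[2(1-p\Lambda_1)^2]$ we have

$$\partial_p\psi=\frac{\sigma p}2+\Lambda_1\kappa,\qquad\Sigma:=p\,\partial_p\psi+s\,\partial_s\psi-\psi=\frac{\sigma p^2}4+\kappa .$$

We assume $\Sigma<2$.

*Step 1: a fractional moment.* We adapt a standard device from multiplicative chaos [14] to show that, for small $\delta>0$,

$$\langle Y^{1+\delta}\rangle\le\langle Y\rangle^{1+\delta}L^{o(1)}.\tag{19}$$

Write $\langle Y^{1+\delta}\rangle=\sum_x\langle w_xY^\delta\rangle$. Split $Y$ into $w_x$ and $O(\ell)$ sums $Y_r$ over the dyadic shells $r\le|y-x|<2r$, with $r\ge\ell$. The map $Y\mapsto Y^\delta$ is subadditive. It is therefore enough to bound each resulting term by $L^{\psi+\delta(\psi+2)+o(1)}$.

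The term $\langle w_x^{1+\delta}\rangle$ has exponent $\psi+\delta(\psi+\Sigma)+O(\delta^2)$, which is small enough.

For a shell, write $r=L^{1-\upsilon}$, and let $G$ be the average of $\varphi$ over the disc of radius $r$ about $x$. By (c), in units of $\sigma\ell/2$ and up to $o(1)$, the variances of $\varphi_x$ and $\varphi_y$ are 1. The variance of $G$ and the three covariances are $\upsilon$. Hölder's inequality gives, with $\theta=\delta/(1-\delta)$,

$$\langle w_xY_r^\delta\rangle\le\langle w_xe^{\theta pG}\rangle^{1-\delta}\Big(\sum_y\langle w_xw_ye^{-pG}\rangle\Big)^\delta .$$

By Eq. (10) and the remark after it, both quadratic forms have norm at most $p\Lambda_1+o(1)$. Also $(v_x,v_y)\to0$ and $Q_yv_x\to0$. So Eq. (11) applies, and the two averages have the exponents

$$\psi+\frac{\sigma p^2}4\upsilon(2\theta+\theta^2)\qquad\text{and}\qquad2\psi-\frac{\sigma p^2}4\upsilon .$$

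The shell has $O(L^{2-2\upsilon})$ points. The total exponent is

$$\psi+\delta(\psi+2)-\delta\upsilon\Big[2-\frac{\sigma p^2}{4(1-\delta)}\Big].$$

The bracket is positive for small $\delta$, and $\upsilon\ge-o(1)$. This proves Eq. (19). The Paley–Zygmund inequality now gives $\mathrm{Prob}(Y\ge\langle Y\rangle/2)\ge L^{-o(1)}$.

*Step 2: concentration.* Put $F=\ln Y$ and write $\varphi_x=X(K_x)$. The gradient of $F$ with respect to $\xi$ is a convex combination of the vectors $pK_x\xi+s\sqrt\ell\,v_x$.

Since $\|K_x\|\le2\Lambda_1$ and $\|K_x\|_2^2=O(\ell)$, a Gaussian integral gives $\langle e^{c\|K_x\xi\|^2}\rangle\le L^C$. Summing over $x$ gives $\langle e^{c\|\nabla F\|^2}\rangle\le L^C$. The Maurey–Pisier inequality [15], followed by Jensen's, gives for small $|t|$

$$\langle e^{t(F-\langle F\rangle)}\rangle\le\langle e^{\pi^2t^2\|\nabla F\|^2/8}\rangle\le L^{Ct^2}.$$

Thus, for small $\epsilon'$, $\mathrm{Prob}(|F-\langle F\rangle|>\epsilon'\ell)\le2L^{-c\epsilon'^2}$. Step 1 then forces $\langle F\rangle\ge\ln\langle Y\rangle-o(\ell)$, while $\langle F\rangle\le\ln\langle Y\rangle$. Hence $F/\ell\to2+\psi$ in probability.

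*Step 3: optimization.* The function $F$ is convex in $(p,s)$, so the derivatives of $F/\ell$ converge as well. The distribution $w_x/Y$ on $\mathcal X$ therefore gives $\varphi_x$ the mean $\ell\,\partial_p\psi+o(\ell)$, and has entropy $(2-\Sigma)\ell+o(\ell)$. The Gibbs variational principle gives

$$\frac1\ell\ln\sum_{x\in\mathcal X}e^{2\varphi_x}\ge2+\sigma p-\frac{\sigma p^2}4+(2\Lambda_1-1)\kappa-o(1).$$

Let $p$ approach $p_0$ from below. If $p_0=1/\Lambda_1$, let $\kappa$ approach $2-\sigma p_0^2/4$ with $\Sigma<2$. Otherwise take $\kappa=0$. In every case the right side approaches $4/p_0+\sigma p_0/2=z_c+1$.

By Eq. (12), $|\nabla\phi|\le\ell^2$ on $b$ with probability tending to one. The integral in Eq. (18) is then at least $c\ell^{-4}$ times the sum. This proves Eq. (18).

## V. When the Gaussian exponent holds and when it fails.

### A. Independent bumps.

In (B), $\Lambda_1=2\max_x|\Phi_x[g_0]|$. Since this potential is odd, $\Lambda_2=2\Lambda_1$.

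Take $g_0=h_0(1-r^2/l^2)^2$ for $r\le l$, and put $y=r/l$. Equation (6) becomes $\Phi=-(\gamma h_0^2/2l)f(y)\sin3\vartheta$, with

$$f(y)=\begin{cases}\frac43y^3-\frac43y^5+\frac25y^7,&y\le1,\\[2pt] \frac23y^{-1}-\frac4{15}y^{-3},&y\ge1.\end{cases}$$

This function increases up to its maximum at $y^2=6/5$. In terms of the covered area fraction $c_0=\pi l^2\le\pi/4$,

$$\Lambda_1=\frac49\sqrt{\frac56}\,\frac{\gamma h_0^2}l,\qquad\sigma=\frac{27}{10}c_0\Lambda_1^2 .$$

Equation (14) reduces to

$$z=\begin{cases}\max\{1+\sigma,\ 4\Lambda_1\},&\Lambda_1\le1/2,\\ 4\Lambda_1+\max\{0,\ \sigma/2\Lambda_1-1\},&\Lambda_1\ge1/2.\end{cases}\tag{20}$$

As $h_0$ grows, the system passes through the Gaussian, single-ripple and condensed regimes. The frozen branch of Eq. (1) never occurs.

The DOS diverges exactly when $\Lambda_1>1/2$, whatever the density of bumps. At that point $\sigma=27c_0/40$. This is below $0.54$ even for touching bumps, and tends to zero for dilute ones. For $\beta=2$, $\lambda=\mu$, $a=1.4$ Å and $l=100$ Å, the threshold is $h_0\approx11$ Å.

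### B. Isotropic ripples.

In (S), the bound on $\|Q_x\|$ in Section III reads $\Lambda_1\le C\sqrt\sigma$, with an absolute constant. So $z=1+\sigma$ is exact below a universal value of $\sigma$, for every spectrum.

For the covariance $h_0^2e^{-r^2/2l^2}$ we can reach the threshold. Rotate the axes so that Eq. (5) contains $\cos3\vartheta$. Write $g=\sum_mg_m(r)e^{im\vartheta}$, with $g_m=\int f_m(k)J_m(kr)\,dk/k$, and put $s_*=\sup k^3S$. Then

$$\Phi_0[g]=\gamma\,\mathrm{Re}\sum_m\int_0^\infty\overline{g'_{m+3}}\,g_m'\,dr,\qquad\|g\|^2\ge\frac{2\pi}{s_*}\sum_m\|f_m\|_{L^2}^2 .$$

The map $f_m\mapsto g_m'$ is diagonalized by the Mellin transform. For $m\ge0$ and $\varsigma=-\frac12+is$, its multiplier is

$$\int_0^\infty J_m'(x)\,x^\varsigma dx=-\varsigma\,2^{\varsigma-1}\,\Gamma\Big(\frac{m+\varsigma}2\Big)\Big/\Gamma\Big(\frac{m+2-\varsigma}2\Big).$$

By Parseval's identity, the $m$th integral in $\Phi_0$ is at most $a_m\|f_m\|_{L^2}\|f_{m+3}\|_{L^2}$. With $u=s^2+\frac14$,

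$$a_m^2=\sup_u\frac{u^2}{[u+m(m-1)][u+(m+1)(m+2)][u+(m+3)(m+4)]}.$$

We have $a_m=a_{-3-m}$. The arithmetic-geometric mean inequality gives $a_{-1}<0.26$, $a_0<0.21$, $a_1<0.15$, and $a_m\le a_2<0.11$ for $m\ge2$.

Let $\mathsf J$ be the symmetric matrix with entry $a_m$ between $m$ and $m+3$. Every row sum of $\mathsf J^2$ is below $0.136$, so $\|\mathsf J\|<0.37$. Therefore $\Lambda_1\le0.37\,\gamma s_*/2\pi$.

For our covariance, $s_*/2\pi=(3/e)^{3/2}h_0^2/l$ and $\sigma=\frac34\gamma^2h_0^4/l^2$. Hence $\Lambda_1<\sqrt\sigma/2$. For $\sigma\le1$ this gives $p_0=2$ and $2\Lambda_2<2\sqrt\sigma\le1+\sigma$. So $z=1+\sigma$ on this whole range, and the threshold $\sigma=1$ of Ref. [1] is exact for this ensemble.

### C. Wrinkles.

Equation (1) can also fail for stationary ripples. In the rotated axes, take the covariance

$$h_0^2\cos(k_0x_1)\,e^{-x_1^2/2-9x_2^2/2}.$$

Let $k_0\to\infty$ at fixed slope $A_0=k_0h_0$. Equation (9) gives $\sqrt\sigma\to\gamma A_0^2/4$.

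The height equals $h_0(h_1\cos k_0x_1+h_2\sin k_0x_1)$, where $h_1,h_2$ are independent fields whose covariance is the Gaussian envelope. A translate of that envelope has unit norm in their Hilbert space. Hence the profile

$$g=h_0\cos(k_0x_1)\,e^{-(x_1-1)^2/2-9x_2^2/2}$$

has $\|g\|\le1$, and $\Lambda_1\ge2\Phi_0[g]$. With $\tau=x_2/x_1$, Eq. (5) gives

$$\begin{aligned}2\Phi_0[g]&\to\frac{\gamma A_0^2}{2\pi e}\int d\tau\,\frac{1-3\tau^2}{(1+\tau^2)^3}\int_0^\infty2\sinh(2x)\,e^{-(1+9\tau^2)x^2}dx\\&=\frac{\gamma A_0^2}{2\pi e}\sum_{j\ge0}\frac{2^{2j+1}j!}{(2j+1)!}\,I_j .\end{aligned}$$

The coefficients are generated by

$$\sum_jI_jt^j=\int\frac{(1-3\tau^2)\,d\tau}{(1+\tau^2)^3(1-t+9\tau^2)}=\frac{9\pi}{\sqrt{1-t}\,(3+\sqrt{1-t})^3}.$$

They are all positive, with $I_0=9\pi/64$, $I_1=\frac78I_0$ and $I_2=\frac34I_0$. Keeping these three terms gives $\liminf\Lambda_1/\sqrt\sigma\ge321/(320e)$.

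So $\Lambda_1>\sqrt\sigma/e$ for large $k_0$, at every amplitude. Since $e^2<8$, it follows that $z>z_G$ for all $\sigma\ge e^2/4$. This trial profile proves only a small shift, but it excludes the frozen branch of Eq. (1).

## VI. Rough ripples.

Let $\nabla h$ now be stationary and Gaussian, with $S\asymp k^{-2-2\zeta}$ for $k\le1$ and $1/2<\zeta<1$. Here $\asymp$ means equality up to bounded factors. Assume also that $k^2S$ is bounded for $k\ge1$ and that $\int k^4S<\infty$. Then, as $E\to0$,

$$N(E)\asymp|\ln E|^{-(3-2\zeta)/(2\zeta-1)}.\tag{21}$$

The DOS diverges at every ripple amplitude. Gaussian gauge fields with long-range correlations were studied by field theory in Refs. [16,17], and Ref. [17] found an integrable divergence. Equation (21) concerns the non-Gaussian field (2).

Put $\alpha=2\zeta-1$. In Eq. (8), $P(q)\le Cq^{-2\alpha}$ for $q\le1$. So $Q_x-Q_y$ is still Hilbert–Schmidt, (b) holds, and $D(x,y)\le C|x-y|^{2\alpha}$. Hypercontractivity and Kolmogorov's chaining bound show that the oscillation $O_r$ of $\phi$ on any square of side $r$ obeys

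$$\mathrm{Prob}(O_r>s\,r^\alpha)\le Ce^{-cs}.\tag{22}$$

The same bound holds for the field $\xi((Q_x-Q_0)v)$ when $\|v\|\le C$.

*Upper bound.* Equation (16) remains valid, and $W\le r\,e^{O_{Cr}}$. By Eq. (22),

$$N(E)\le C\sum_{r=2^j}r^{\alpha-2}e^{-c|\ln E|/r^\alpha}\le C|\ln E|^{1-2/\alpha}.$$

*Lower bound.* We use approximate zero modes whose number is of the order of the flux, as in Ref. [18].

Choose a nonzero radial Schwartz function $g$ whose Fourier transform is supported in an annulus. By Eq. (6), $\Phi[g]$ is positive at some point $x_0$ and vanishes at infinity. Hence its minimum on a small disc $|x-x_0|\le r_1$ exceeds its maximum on an annulus $r_2\le|x-x_0|\le2r_2$.

The profile $g_R=R^\zeta g(x/R)$ has bounded norm for large $R$, and its potential is $R^\alpha\Phi_{x/R}[g]$. Shift $\xi$ by $tg_R$. This adds $t^2$ times that potential to $\phi$. By Eq. (22), the other terms oscillate by at most $C(1+t)R^\alpha$ on the dilated region, with probability at least $1/2$.

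For a fixed large $t$, $\phi$ on the dilated disc then exceeds $\phi$ on the dilated annulus by $R^\alpha$. The shift has bounded norm, so this event also has probability at least $c$ under the original law.

On this event take $u=\chi f$, where $f$ is a polynomial of degree below $n$ in the complex variable $x-Rx_0$, and $\chi$ falls from 1 to 0 across the annulus. By orthogonality of the monomials, the quotient (3) is at most

$$CR^{-2}(2r_2/r_1)^{2n}e^{-2R^\alpha}.$$

This is below $e^{-R^\alpha}$ for $n=\lfloor cR^\alpha\rfloor$. Equation (4) gives $N(e^{-R^\alpha/2})\ge cR^{\alpha-2}$, which proves Eq. (21).

## VII. Conclusions.

We have obtained the exact low-energy exponent of the integrated DOS for Gaussian ripples, Eq. (14). The variance of the gauge field does not determine it. The exponent of Ref. [1] is always a lower bound. It is exact up to the threshold $\sigma=1$ for isotropic ripples with a Gaussian covariance. It fails for strong wrinkles, and for independent bumps it misses a divergence that occurs at arbitrarily small $\sigma$. For $1/2<\zeta<1$ the power law is replaced by Eq. (21).

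These results carry over to the uniform mean-field treatment of a repulsion $U$ in Ref. [1]. At zero temperature and doping, its gap equation sets $1/U$ proportional to $\int dN(E)/\sqrt{E^2+\Delta^2}$, with a high-energy cutoff. For $z>2$ it gives $\Delta=U^{z/(z-2)+o(1)}$ as $U\to0$, with $z$ now given by Eq. (14). For $z<2$ it has no solution at small $U$.

All statements refer to the continuum model (2), without a scalar potential. In a real sheet that model requires small slopes, which limits how low in energy the tall-ripple regimes extend. We have not treated the marginal value $\zeta=1/2$, or the non-Gaussian height fluctuations of a free membrane.
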